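\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=25mm, right=25mm]{geometry}
\newtheorem{Def}{\bf Definition}[subsection]
\newtheorem{Thm}[Def]{\bf Theorem}
\newtheorem{Lem}[Def]{\bf Lemma}
\newtheorem{Cor}[Def]{\bf Corollary}
\newtheorem{Pro}[Def]{\bf Proposition}
\newtheorem{Rem}[Def]{\bf Remark}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\brt}{\mathbin{\bar{\rtimes}}}
\newcommand{\bten}{\mathbin{\bar{\otimes}}}

\begin{document}
\title{\bf A Short Proof that Weak Exactness Passes to Weak Closures, and Application to Bi-exact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isono proved that a von Neumann algebra with separable predual is weakly exact as soon as some $\sigma$-weakly dense $C^*$-subalgebra is weakly exact in it. We give a short proof which works for arbitrary preduals. It uses no operator space duality, no inductive limit, no local reflexivity, and not the equivalence of injectivity and semidiscreteness. The key point is that a normal idempotent completely positive contraction is weakly nuclear if its restriction to a dense $C^*$-subalgebra is. In the last section, we deduce from the same fact Isono's theorem on crossed products by bi-exact groups.
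\end{abstract}

\section{\bf Introduction}

Kirchberg's weak exactness \cite{Ki1} is the form that exactness takes for von Neumann algebras. It is usually easier to test on a dense $C^*$-subalgebra than on the whole algebra. Isono \cite{Is} defined weak exactness for such a subalgebra and showed, for separable preduals, that this test suffices \cite[Corollary 3.1.5]{Is}. His permanence results for increasing unions and crossed products rest on this theorem. Our main purpose is to prove it by an elementary argument.

\begin{Thm}[Theorem \ref{main}]
Let $A$ be a $\sigma$-weakly dense $C^*$-subalgebra of a von Neumann algebra $M$. If $A$ is weakly exact in $M$ (see Definition \ref{def}), then $M$ is weakly exact.
\end{Thm}

The proof in \cite{Is} follows Ozawa \cite{Oz2}. Operator space duality first yields local approximations of $A$ by subspaces of matrix algebras. These are iterated with summable errors, and their inductive limit $S$ is shown to be exact and to have $M$ as a normal retract of $S^{**}$. The conclusion then comes from the local reflexivity of exact operator spaces \cite{Ki3}, \cite{EOR}, a deep result which depends on the semidiscreteness of injective von Neumann algebras \cite{Co2}, \cite{CE}. Ding and Peterson \cite[Sections 3--5]{DP} later developed a theory of relative topologies on operator bimodules, in which they characterize weak exactness as a nuclearity property and upgrade that property from $A$ to $M$. Their work already removes separability, so what we offer is the proof and not the generality.

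We replace all of these steps by the following statement.

\begin{Pro}[Proposition \ref{key}]
Let $\Theta$ be a normal c.c.p.\ map on a von Neumann algebra $W$ with $\Theta^2=\Theta$. If $\Theta$ is weakly nuclear on a $\sigma$-weakly dense unital $C^*$-subalgebra $D$, then it is weakly nuclear on $W$.
\end{Pro}

Here is the idea. Suppose that $\psi_i\phi_i\to\Theta$ on $D$, where the maps factor through matrix algebras. We have no control of $\phi_i$ outside $D$, so we discard it and use instead the adjoint $\psi_i^\dagger$ of $\psi_i$, which is defined on all of $W$. If adjoints are taken with respect to a $\Theta$-invariant functional, the Cauchy--Schwarz inequality shows that $\psi_i\psi_i^\dagger$ approximates the identity on the fixed points of $\Theta$. An idempotent has plenty of invariant functionals, and in the situation of the theorem an idempotent exists by compactness.

Besides standard facts on completely positive maps and the standard form, the proof of the main theorem uses only two textbook results on tensor products, (K1) and (K2) below. Neither depends on the semidiscreteness of injective algebras. Kirchberg's theorem that exact $C^*$-algebras have property $C$ comes out as a by-product (Remark \ref{propC}).

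The tools have a long history. Self-polar forms are due to Connes \cite{Co1} and Woronowicz \cite{Wo}, and Lemma \ref{schur} is the argument behind Woronowicz's maximality theorem. Their use for approximation properties goes back to \cite{EL} and \cite{Co3}; see also \cite[Appendix]{BMO} and \cite{Pi2}. The map $\psi^\dagger$ is the dual map of Accardi--Cecchini \cite{AC} and Petz \cite{Pe}, and recovering an element from equality in a monotonicity inequality is Petz's idea. Idempotents in compact semigroups of completely positive maps are familiar from Hamana's injective envelope \cite{Ha}. The first and last steps in the proof of Theorem \ref{main} are a bidual form of \cite[Theorem 5.1]{DP}. I have not found Proposition \ref{key}, or its combination with an idempotent in Proposition \ref{ext}, used in this way in the literature.

In the last section, we turn to the other principal result of \cite{Is}, a dichotomy for relative commutants in crossed products by relatively bi-exact groups \cite[Theorem 5.3.3]{Is}. It generalizes Ozawa's solidity theorem \cite{Oz1}, \cite[Theorem 15.1.5]{BO}. A conditional expectation is an idempotent, so the proposition above applies directly, and neither weak exactness nor condition (AO) is needed (Theorem \ref{biex}). The primeness results of \cite{Is} follow (Corollary \ref{prime}). For other approaches to such results, see \cite{HV}, \cite{BC}, \cite{HI1} and \cite{DP}.
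\\[1em]
${\bf \bullet Notation}$

\nopagebreak
We write $\odot$ and $\otimes$ for the algebraic and minimal tensor products, and $\bten$, $\brt$ for von Neumann algebra tensor and crossed products. The abbreviations c.c.p.\ and u.c.p.\ stand for contractive and unital completely positive. Inner products and sesquilinear forms are linear in the first variable. Limits of maps into a von Neumann algebra are point-$\sigma$-weak. We pass to universal subnets, so that all bounded nets under consideration converge.

\section{\bf Preliminaries}

\subsection{\bf Double duals and weak nuclearity}\label{bidual}

A c.c.p.\ map from a $C^*$-algebra $D$ into a von Neumann algebra has a unique normal c.c.p.\ extension to $D^{**}$, denoted by the same letter. If $A$ is $\sigma$-weakly dense in $M$, the inclusion extends to a normal surjection $\kappa\colon A^{**}\to M$. There is a central projection $z\in A^{**}$ such that $\kappa$ maps $zA^{**}$ isomorphically onto $M$. We denote the inverse by $j\colon M\to zA^{**}$, so that $j(a)=za$ for $a\in A$.

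A map $\theta\colon D\to W$ into a von Neumann algebra is \emph{weakly nuclear} if it is a limit of maps $\psi_i\phi_i$, with $\phi_i\colon D\to\M_{n(i)}$ and $\psi_i\colon\M_{n(i)}\to W$ c.c.p. Such maps form a closed, hence compact, subset of the c.c.p.\ maps from $D$ to $W$. Weak nuclearity is preserved by composing with a c.c.p.\ map on the right, or with a normal c.c.p.\ map on the left. We need two results of Kirchberg \cite{Ki2}; a short proof of the second is in \cite{Pi1}.
\begin{itemize}
\item[(K1)] A u.c.p.\ map $\theta\colon D\to W\subset\B(K)$ is weakly nuclear if and only if the map $D\odot W'\ni x\otimes y\mapsto\theta(x)y\in\B(K)$ is min-continuous \cite[Theorem 3.8.5]{BO}.
\item[(K2)] For every free group $F$ and Hilbert space $H$, the minimal and maximal norms on $\B(H)\odot C^*(F)$ agree \cite[Theorem 13.2.1]{BO}.
\end{itemize}
We also need the Ellis--Numakura lemma \cite{El}.
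\begin{itemize}
\item[(E)] A nonempty compact Hausdorff semigroup in which all maps $y\mapsto xy$ are continuous contains an idempotent.
\end{itemize}
Indeed, take $x$ in a minimal nonempty closed subsemigroup $S$. Minimality gives $xS=S$. So the closed subsemigroup $\{y\in S\mid xy=x\}$ is nonempty, and therefore contains $x$.

\subsection{\bf Weak exactness}\label{wex}

\begin{Def}[\cite{Ki1}, \cite{Is}]\upshape\label{def}
A $C^*$-subalgebra $A$ of a von Neumann algebra $M$ is \emph{weakly exact in $M$} if the following holds for every unital $C^*$-algebra $B$ and closed ideal $I\subset B$. Whenever a representation $\pi$ of $A\otimes B$ is $\sigma$-weakly continuous on $A\otimes1$ and vanishes on $A\otimes I$, the induced representation $\tilde\pi$ of $A\odot(B/I)$ is min-continuous. The algebra $M$ is \emph{weakly exact} if it is weakly exact in itself.
\end{Def}

If $A$ is $\sigma$-weakly dense and weakly exact in $M$, then so is $A+\mathbb{C}1$. To see this, let $\pi$ be a representation of $(A+\mathbb{C}1)\otimes B$ as in the definition, and let $(e_\lambda)$ be an approximate unit of $A$. Then $\pi(e_\lambda\otimes1)\to\pi(1)$ weakly, so $\|\tilde\pi(x)\|\leq\sup_\lambda\|\tilde\pi((e_\lambda\otimes1)x)\|\leq\|x\|_{\min}$ for $x\in(A+\mathbb{C}1)\odot(B/I)$.

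\subsection{\bf Self-polar forms}\label{forms}

Let $W$ be a von Neumann algebra in standard form \cite[Chapter IX]{Ta}, with right action $\eta y:=Jy^*J\eta$. Fix a normal positive functional $\omega$ with support $e$, and let $\xi$ be its vector in the positive cone. Put
\[
s(x,y):=\langle x\xi,\xi y\rangle\qquad(x,y\in W).
\]
This depends only on $exe$ and $eye$. On $eWe$, where $\omega$ is faithful, it equals $\langle x\xi,\Delta^{1/2}y\xi\rangle$. Together with the Radon--Nikodym theorem in the commutant, this gives the following facts.
\begin{itemize}
\item[(S1)] The form $s$ is positive semidefinite and separately $\sigma$-weakly continuous, and $x\mapsto s(x,x)$ is $*$-strongly continuous.
\item[(S2)] Every functional $g$ with $0\leq g\leq\omega$ equals $s(\,\cdot\,,y)$ for some $0\leq y\leq e$. An element $y\in eWe$ is determined by $s(\,\cdot\,,y)$.
\end{itemize}

\begin{Lem}\label{schur}
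Let $R\colon W\to W$ be a positive map with $R(1)\leq1$ and $s(Rx,y)=s(x,Ry)$ for all $x,y\in W$. Then $|s(Rx,x)|\leq s(x,x)$ for all $x\in W$.
\end{Lem}
\begin{proof}
Suppose $s(x,x)\leq1$ and put $c_k:=|s(R^{2^k}x,x)|$. By the Cauchy--Schwarz inequality, $c_k^2\leq s(R^{2^k}x,R^{2^k}x)=c_{k+1}$. Since $\|R\|\leq1$, the sequence $(c_k)$ is bounded, and so $c_0\leq1$. The lemma follows by scaling $x$.
\end{proof}

\begin{Lem}\label{dual}
For every c.c.p.\ map $\psi\colon\M_n\to W$, there are a c.c.p.\ map $\psi^\dagger\colon W\to\M_n$ and a positive semidefinite form $t$ on $\M_n$ such that $t(a,b)\geq0$ for $a,b\geq0$, and
\[
t(a,1)=\omega(\psi(a)),\qquad t(a,\psi^\dagger(y))=s(\psi(a),y)\qquad(a\in\M_n,\ y\in W).
\]
\end{Lem}
\begin{proof}
Define $\gamma\colon W\to\M_n$ by $\Tr(a\gamma(y))=\langle\psi(a)\xi y,\xi\rangle$. For $y_k\in W$ and column vectors $v_k\in\mathbb{C}^n$, we have
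\[
\sum_{k,l}v_k^*\gamma(y_k^*y_l)v_l=\sum_{k,l}\langle\psi(v_lv_k^*)\,\xi y_k^*,\xi y_l^*\rangle\geq0,
\]
because $\psi$ is completely positive. So $\gamma$ is completely positive. In particular, its range lies under the support of $h:=\gamma(1)$, which is the density of $\omega\psi$. Inverting $h$ on its support, put
\[
\psi^\dagger(y):=h^{-1/2}\gamma(y)h^{-1/2},\qquad t(a,b):=\Tr(ah^{1/2}b^*h^{1/2}).
\]
Then $t(a,\psi^\dagger(y))=\Tr(a\gamma(y^*))=s(\psi(a),y)$, and the other assertions are immediate.
\end{proof}

\section{\bf Passing to the Weak Closure}

In this section, we prove the key proposition and deduce the main theorem from it.

\subsection{\bf Idempotent maps}

\begin{Pro}\label{key}
Let $W$ be a von Neumann algebra, $D\subset W$ a $\sigma$-weakly dense unital $C^*$-subalgebra, and $\Theta\colon W\to W$ a normal c.c.p.\ map with $\Theta^2=\Theta$. If $\Theta|_D$ is weakly nuclear, then so is $\Theta$.
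\end{Pro}
\begin{proof}
Replacing $\Theta$ by $j\Theta\kappa$, with $j$ and $\kappa$ as in Subsection \ref{bidual}, we may assume $W=D^{**}$. Let $f_1,\dots,f_m$ be normal states on $W$. It suffices to find a weakly nuclear map $S\colon W\to W$ with $f_kS=f_k\Theta$ for all $k$.

Put $\omega:=\sum_kf_k\Theta$, so that $\omega\Theta=\omega$, and let $s$ and $e$ be as in Subsection \ref{forms}. Choose c.c.p.\ maps $\phi_i\colon D\to\M_{n(i)}$ and $\psi_i\colon\M_{n(i)}\to W$ with $\psi_i\phi_i\to\Theta|_D$. Let $\psi_i^\dagger$ and $t_i$ be given by Lemma \ref{dual}.

We first claim that the positive semidefinite form $u(x,y):=\lim_it_i(\phi_i(x),\phi_i(y))$ on $D$ satisfies
\begin{equation}\label{eq1}
u(x,x)\leq s(x,x)\qquad(x\in D).
\end{equation}
For $x,y\in D$ with $x\geq0$ and $0\leq y\leq1$, we have
\[
0\leq u(x,y)\leq\lim_it_i(\phi_i(x),1)=\lim_i\omega(\psi_i\phi_i(x))=\omega(\Theta x)=\omega(x).
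\]
By (S2), there is therefore a positive linear map $U\colon D\to eWe$ with $U(1)\leq1$ and $u(x,y)=s(x,Uy)$. Extend $U$ normally to $W=D^{**}$. Since $u$ is hermitian, $s(Ux,y)=s(x,Uy)$ holds on $D$, and hence on $W$ by (S1). Now Lemma \ref{schur} gives \eqref{eq1}.

Next, put $T:=\lim_i\psi_i\psi_i^\dagger$. This map is weakly nuclear on all of $W$. The form $s(Tx,y)=\lim_it_i(\psi_i^\dagger(x),\psi_i^\dagger(y))$ is positive semidefinite, hence hermitian, so Lemma \ref{schur} gives
\begin{equation}\label{eq2}
0\leq s(Ty,y)\leq s(y,y)\qquad(y\in W).
\end{equation}
For $x\in D$ and $y\in W$, we have $s(\Theta x,y)=\lim_it_i(\phi_i(x),\psi_i^\dagger(y))$. The Cauchy--Schwarz inequality for $t_i$ and \eqref{eq1} yield
\begin{equation}\label{eq3}
|s(\Theta x,y)|^2\leq s(x,x)\,s(Ty,y).
\end{equation}
By Kaplansky's density theorem, (S1), and normality of $\Theta$, this holds for all $x\in W$.

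Now let $y\in\Theta(W)$. Taking $x=y$ in \eqref{eq3} and comparing with \eqref{eq2}, we get $s(y-Ty,y)=0$. The form $(a,b)\mapsto s(a-Ta,b)$ is positive semidefinite by \eqref{eq2}, so $s(y-Ty,b)=0$ for every $b\in W$. Since $0\leq f_k\Theta\leq\omega$, it follows from (S2) that $f_k\Theta(Ty)=f_k\Theta(y)$. Thus $S:=\Theta T\Theta$ is as required.
\end{proof}

\begin{Pro}\label{ext}
Let $A\subset D$ be a unital inclusion of $C^*$-algebras and $z\in A^{**}$ a central projection. If $A\ni a\mapsto za\in D^{**}$ is weakly nuclear, then so is the inclusion $zA^{**}\subset D^{**}$.
\end{Pro}
\begin{proof}
Let $\mathcal S$ be the set of normal c.c.p.\ maps $\Theta$ on $D^{**}$ such that $\Theta|_D$ is weakly nuclear and $\Theta(a)=za$ for $a\in A$. Give it the topology of pointwise $\sigma$-weak convergence on $D$. Restriction identifies $\mathcal S$ with a closed set of weakly nuclear maps $D\to D^{**}$, so $\mathcal S$ is compact. It is nonempty: in the given approximations, extend the maps $A\to\M_n$ to $D$ by Arveson's theorem and take a limit.

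By normality, every $\Theta\in\mathcal S$ satisfies $\Theta(x)=zx$ for $x\in A^{**}$. Hence $\mathcal S$ is closed under composition. The map $\Theta'\mapsto\Theta\Theta'$ is continuous because $\Theta$ is normal. By (E), $\mathcal S$ contains an idempotent. It is weakly nuclear by Proposition \ref{key}, and it is the identity on $zA^{**}$.
\end{proof}

\subsection{\bf Main theorem}

\begin{Thm}\label{main}
Let $A$ be a $\sigma$-weakly dense $C^*$-subalgebra of a von Neumann algebra $M\subset\B(H)$. If $A$ is weakly exact in $M$, then $M$ is weakly exact.
\end{Thm}
\begin{proof}
By Subsection \ref{wex}, we may assume $1\in A$. Put $D:=\B(H)$, and let $\kappa$, $z$ and $j$ be as in Subsection \ref{bidual}. Represent $N:=zD^{**}z$ faithfully and normally on a Hilbert space $K$, and choose a free group $F$ and a surjective $*$-homomorphism $q\colon C^*(F)\to N'$.

The map $D\odot C^*(F)\ni x\otimes b\mapsto(zxz)q(b)\in\B(K)$ is a product of u.c.p.\ maps with commuting ranges. It is thus max-continuous, and so min-continuous by (K2). On $A\otimes C^*(F)$ it is a representation which is $\sigma$-weakly continuous on $A\otimes1$ and vanishes on $A\otimes\ker q$. By hypothesis, the map $A\odot N'\ni a\otimes y\mapsto(za)y$ is min-continuous. By (K1), $a\mapsto za$ is weakly nuclear. Proposition \ref{ext} now shows that $j\colon M\to D^{**}$ is weakly nuclear.

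Let $\pi=\pi_M\times\pi_B$ be a representation of $M\otimes B$ with $\pi_M$ normal and $\pi_B(I)=0$. We may assume $\pi$ is unital. Extend it to a u.c.p.\ map on $D\otimes B$ by Arveson's theorem. Since $1\otimes B$ is in the multiplicative domain, restricting to $D\otimes1$ gives a u.c.p.\ map $\sigma\colon D\to\pi_B(B)'$ extending $\pi_M$. On $A^{**}$, the normal extension of $\sigma$ equals $\pi_M\kappa$, because both maps are normal and they agree on $A$. Hence $\pi_M=\sigma j$ is weakly nuclear as a map into $\pi_B(B)'$. By (K1), the product map on $M\odot\pi_B(B)$ is min-continuous. As $\pi_B$ factors through $B/I$, so is $\tilde\pi$.
\end{proof}

\begin{Rem}\upshape\label{propC}
Let $A$ be unital and exact, and take $M=A^{**}$, so that $z=1$. The proof shows that $A^{**}\subset D^{**}$ is weakly nuclear. For any unital $C^*$-algebra $B$, the copies of $D^{**}$ and $B^{**}$ in $(D\otimes B)^{**}$ commute. By (K1), the natural map $A^{**}\odot B^{**}\to(A\otimes B)^{**}\subset(D\otimes B)^{**}$ is min-continuous. This is Kirchberg's theorem that $A$ has property $C$, and in particular is locally reflexive.
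\end{Rem}

\section{\bf Application to Bi-exact Groups}

This section is not needed for Theorem \ref{main}. Here subalgebras may be non-unital, and $N\subset M$ is \emph{with expectation} if there is a faithful normal conditional expectation $E_N\colon1_NM1_N\to N$. Since the hypotheses are stated in terms of injectivity, we now use its equivalence with semidiscreteness, that is, with weak nuclearity of the identity map \cite{Co2}, \cite{CE}.

\subsection{\bf Intertwining and bi-exactness}

Let $M$ be $\sigma$-finite, and let $N,P\subset M$ be finite von Neumann subalgebras with expectation. We write $N\preceq_MP$ if there are projections $e\in N$ and $f\in P$, a unital normal $*$-homomorphism $\theta\colon eNe\to fPf$, and a nonzero partial isometry $v\in eMf$ with $xv=v\theta(x)$ for $x\in eNe$. We use Popa's criterion \cite{Po} in the following form; see \cite[Theorem 2.3]{HV} and \cite[Theorem 4.3]{HI2}.
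\begin{itemize}
\item[(P)] If $N\not\preceq_MP$, there is a net of unitaries $u_i\in N$ with $E_P(x^*u_iy)\to0$ strongly for all $x,y\in1_NM1_P$.
\end{itemize}

Let $\alpha$ be an action of a discrete group $\Gamma$ on a von Neumann algebra $A$. Represent $M:=A\brt\Gamma$ in standard form on $K:=L^2(A)\otimes\ell^2(\Gamma)$. Let $\lambda_s\in M$ be the canonical unitaries, and put $w_t:=J\lambda_tJ$. The algebra $\ell^\infty(\Gamma)$ acts on the second factor and commutes with $A$ and $JAJ$. On it, $\mathrm{Ad}\,\lambda_s$ and $\mathrm{Ad}\,w_t$ are the left and right translations. The algebra $\mathcal P:=(JAJ)'$ contains $M$ and $\ell^\infty(\Gamma)$, is normalized by the $w_t$, and satisfies $M=\mathcal P\cap\{w_t\mid t\in\Gamma\}'$.

Given a family $\mathcal G$ of subgroups, let $c_0(\Gamma;\mathcal G)\subset\ell^\infty(\Gamma)$ be the closed ideal generated by the characteristic functions $\chi_{s\Lambda t}$, for $s,t\in\Gamma$ and $\Lambda\in\mathcal G$. We write $\|\cdot\|_{\mathcal G}$ for the quotient norm. As in \cite{Is}, $\Gamma$ is \emph{bi-exact relative to $\mathcal G$} if the left-right action of $\Gamma\times\Gamma$ on $\ell^\infty(\Gamma)/c_0(\Gamma;\mathcal G)$ is amenable. It is \emph{bi-exact} if this holds when $\mathcal G$ consists of the trivial subgroup.

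Amenability provides a net of finite partitions of unity $(F_g)_{g\in\Gamma\times\Gamma}$ in the quotient, which we lift to partitions of unity in $\ell^\infty(\Gamma)$, such that $\|\sum_g|\gamma\cdot F_g-F_{\gamma g}|\|_{\mathcal G}\to0$ for each $\gamma\in\Gamma\times\Gamma$ \cite[Section 4.3]{BO}. We suppress the index of this net. Put
\[
h_s:=\Big(\sum_tF_{(s,t)}\Big)^{1/2},\qquad f_t:=\Big(\sum_sF_{(s,t)}\Big)^{1/2}.
\]
Then $\sum_sh_s^2=\sum_tf_t^2=1$. Since $(\sqrt a-\sqrt b)^2\leq|a-b|$, for each $r\in\Gamma$ the three functions
\begin{equation}\label{eq4}
\sum_t(w_rf_tw_r^*-f_{rt})^2,\qquad\sum_t(\lambda_rf_t\lambda_r^*-f_t)^2,\qquad\sum_t(\lambda_rh_t\lambda_r^*-h_{rt})^2
\end{equation}
tend to $0$ in $\|\cdot\|_{\mathcal G}$. We combine this with the following consequence of Stinespring's theorem. If a c.c.p.\ map $\Phi$ on $\mathcal P$ vanishes on $c_0(\Gamma;\mathcal G)$, then for finite families of real functions $a_k,b_k\in\ell^\infty(\Gamma)$ and contractions $x_k\in\mathcal P$,
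\begin{equation}\label{eq5}
\Big\|\Phi\Big(\sum_ka_kx_kb_k\Big)\Big\|^2\leq\Big\|\sum_ka_k^2\Big\|_{\mathcal G}\Big\|\sum_kb_k^2\Big\|_{\mathcal G}.
\end{equation}

\subsection{\bf Relative commutants and primeness}

The next theorem is \cite[Theorem 5.3.3]{Is}, without the assumptions that $N$ is injective and has separable predual.

\begin{Thm}\label{biex}
Let $\Gamma$ be bi-exact relative to $\mathcal G$ and act on an injective von Neumann algebra $A$ with a faithful normal semifinite trace $\Tr$. Assume that each $\Lambda\in\mathcal G$ preserves $\Tr$. Let $N\subset M:=A\brt\Gamma$ be a finite von Neumann subalgebra with expectation. Assume that $1_N\leq p$ for a projection $p\in A$ with $\Tr(\alpha_s(p))<\infty$ for all $s\in\Gamma$. Then at least one of the following holds.
\begin{itemize}
\item[$(\rm i)$] The algebra $Q:=N'\cap1_NM1_N$ is injective.
\item[$(\rm ii)$] There are $\Lambda\in\mathcal G$ and a projection $q\in A$ with $\Tr(q)<\infty$ such that $N\preceq_{eMe}q(A\brt\Lambda)q$, where $e:=1_N\vee q$.
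\end{itemize}
\end{Thm}
\begin{proof}
Assume that (ii) fails. Let $\tau$ be a faithful normal tracial state on $N$. The modular group of $\tau E_N$ fixes $N$ pointwise and so preserves $Q$. By Takesaki's theorem \cite[Theorem IX.4.2]{Ta}, there is a normal $\tau E_N$-preserving conditional expectation $E_Q$ onto $Q$. Put $E(x):=E_Q(1_Nx1_N)$ for $x\in M$. Since $N$ centralizes $\tau E_N$ and commutes with $Q$, we have $E(u^*xu)=E(x)$ for all unitaries $u\in N$. We will show that $E$ is weakly nuclear on $B:=A\rtimes_r\Gamma$. Then $E$ is weakly nuclear by Proposition \ref{key}, so $Q$ is semidiscrete and (i) holds.

\medskip\noindent
{\it Step 1. There is a net of unitaries $u_i\in N$ with $\chi_{s\Lambda}u_i\to0$ strongly for all $s\in\Gamma$ and $\Lambda\in\mathcal G$.}

The vectors $y\hat q_0$ are total in $K$, where $y\in M$, $q_0\in A$ is a projection of finite trace, and $\hat q_0$ is its image in $L^2(A)\otimes\delta_1$. Fix finitely many such vectors, finitely many $s\in\Gamma$, and $\Lambda_1,\dots,\Lambda_m\in\mathcal G$. Put $P_k:=A\brt\Lambda_k$. Choose a projection $q\in A$ of finite trace which dominates $p$ and all the $q_0$ and $\alpha_s^{-1}(p)$ involved. For every unitary $u\in N$, we have
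\begin{equation}\label{eq6}
\chi_{s\Lambda_k}uy\hat q_0=\lambda_sE_{P_k}(q\lambda_s^*uyq)\hat q_0 .
\end{equation}
Embed $N$ diagonally in $(qMq)^{\oplus m}$. Then $N\not\preceq\bigoplus_kqP_kq$, since a nonzero component of an intertwiner would give (ii). By (P), one unitary $u$ makes all the vectors \eqref{eq6} as small as we wish. This proves Step 1.

Define $\Psi(x):=\lim_iu_i^*xu_i$ for $x\in\mathcal P$. This c.c.p.\ map preserves $\mathcal P$ and $M$, commutes with each $\mathrm{Ad}\,w_t$, and satisfies $E\Psi=E$ on $M$. It vanishes on every $\chi_{s\Lambda}$, hence on every $\chi_{s\Lambda t}$, and hence on $c_0(\Gamma;\mathcal G)$.

\medskip\noindent
{\it Step 2. There is a c.c.p.\ map $\Phi\colon\mathcal P\to Q$ which vanishes on $c_0(\Gamma;\mathcal G)$ and equals $E$ on $B$.}

Put
\[
\sigma(x):=\lim\Psi\Big(\sum_tf_tw_txw_t^*f_t\Big)\qquad(x\in\mathcal P).
\]
The sums are finite, so $\sigma$ vanishes on $c_0(\Gamma;\mathcal G)$. Conjugating the sum by $w_r$ has the same effect as replacing $f_{rt}$ by $w_rf_tw_r^*$. By \eqref{eq4} and \eqref{eq5}, $\sigma(x)$ therefore commutes with every $w_r$, that is, $\sigma(x)\in M$. If $x=a\lambda_r$ with $a\in A$, then $x$ commutes with $w_t$, and
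\[
\sum_tf_txf_t-x=\sum_t(f_t-\lambda_rf_t\lambda_r^*)xf_t.
\]
So \eqref{eq4} and \eqref{eq5} also give $\sigma=\Psi$ on $B$. Take $\Phi:=E\sigma$.

\medskip\noindent
{\it Step 3. The map $E|_B$ is weakly nuclear.}

Let $X$ be the finite set $\{s\mid h_s\neq0\}$. Define u.c.p.\ maps $\phi\colon B\to\M_X(A)$ and $\psi\colon\M_X(A)\to\mathcal P$ by
\[
\phi(x):=[E_A(\lambda_s^*x\lambda_t)]_{s,t},\qquad\psi([a_{s,t}]):=\sum_{s,t}h_s\lambda_sa_{s,t}\lambda_t^*h_t.
\]
For $x=a\lambda_r$, we have $\psi\phi(x)-x=\sum_t(h_{rt}-\lambda_rh_t\lambda_r^*)xh_t$. By \eqref{eq4} and \eqref{eq5}, $\Phi\psi\phi\to E$ pointwise in norm on $B$.

Each $\Phi\psi$ is normal. Indeed, it is a finite sum of maps of the form $[a_{s,t}]\mapsto\Phi(\alpha_s(a_{s,t})y)$ with fixed $y\in\mathcal P$. For a normal state $g$ on $Q$ and $a\in A$, we have $|g\Phi(ay)|\leq g(E(aa^*))^{1/2}\|y\|$, so $a\mapsto g\Phi(ay)$ is normal. Since $\M_X(A)$ is semidiscrete, $\Phi\psi$ is weakly nuclear. Hence so is $E|_B$.
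\end{proof}

For completeness, we recall how the primeness results of \cite[Subsection 5.4]{Is} follow. The deduction is Isono's.

\begin{Cor}\label{prime}
Let a countable bi-exact group $\Gamma$ act on an injective finite von Neumann algebra $A$ with separable predual. Let $M=M_1\bten M_2$ be a non-injective subfactor of $A\brt\Gamma$ with expectation.
\begin{itemize}
\item[$(1)$] If $M$ is not of type ${\rm III}_1$, then $M_1$ or $M_2$ is injective.
\item[$(2)$] If $A$ is abelian, then $M_1$ or $M_2$ is of type $\rm I$.
\end{itemize}
\end{Cor}
\begin{proof}
Suppose that $M_1$ has a nonzero finite subalgebra $N$ with expectation such that no corner of $N$ has a nonzero normal $*$-homomorphism into $A$. Apply Theorem \ref{biex} to $N\otimes1$, with a finite trace on $A$ and $p=1$. Since (ii) is impossible, $Q$ is injective. The subalgebra $1_N\otimes M_2\subset Q$ is the range of a conditional expectation, so $M_2$ is injective.

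(1) One of the factors, say $M_1$, is not of type ${\rm III}_1$ \cite[Corollary 6.8]{CT}. Suppose it is not injective. Then it has a non-injective semifinite subalgebra with expectation, namely itself or the coefficient algebra of its discrete decomposition \cite[Chapter XII]{Ta}. A suitable corner $N$ of this subalgebra is finite and has no injective direct summand. All von Neumann subalgebras of $A$ are injective, so the first paragraph applies.

(2) If $M_1$ is not of type I, it has a faithful normal state whose centralizer $N$ is of type ${\rm II}_1$ \cite[Theorem 11.1]{HS}, so $M_2$ is injective by the first paragraph. If $M_2$ were not of type I either, then $M_1$ would be injective by symmetry, and so would $M$.
\end{proof}

\end{document}
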